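\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}\newtheorem{teo}{Theorem}[section]
\theoremstyle{plain}\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}\newtheorem{rem}[teo]{Remark}
\theoremstyle{plain}\newtheorem*{conjecture}{Conjecture}

\title{Small Valdivia compacta and measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Correa and Tausk that, under $\diamondsuit$, there is a ccc Valdivia compactum of weight $\omega_1$ with no $G_\delta$ points and no nontrivial convergent sequence outside a dense $\Sigma$-subset. The proof needs only the continuum hypothesis, and the space obtained carries a strictly positive measure.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary construction of a counterexample to the conjecture below. It was posed by Correa and Tausk in \cite[Section~4]{CTtwisted} and later refuted by them, under $\diamondsuit$, with a space of weight $\omega_1$ (\cite[Theorem~4.1]{CTtrees}).

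\begin{conjecture}
Every nonempty ccc Valdivia compactum without $G_\delta$ points has a dense $\Sigma$-subset whose complement contains a nontrivial convergent sequence.
\end{conjecture}

Let us fix the terminology. A subset $S$ of a compact Hausdorff space $K$ is a {\em $\Sigma$-subset\/} if, for some continuous injection $\varphi:K\to\R^\Gamma$, it consists of exactly those $x\in K$ for which $\varphi(x)$ has countably many nonzero coordinates. The space $K$ is {\em Valdivia\/} if some $\Sigma$-subset is dense (the standard reference is \cite{Kalenda}), and it has {\em ccc\/} if every disjoint family of nonempty open sets is countable. A sequence is {\em nontrivial\/} if it is not eventually constant, and a convergent sequence in a subspace is understood to have its limit in that subspace.

An example with all the required properties except ccc was found in ZFC in \cite[Proposition~4.7]{CTtwisted}. The work in \cite{CTtrees} goes into adding ccc. There, Valdivia compacta of weight at most $\omega_1$ are first represented as path spaces of graded trees, by means of a theorem of Kubi\'s and Michalewski \cite{KM}. Then $\diamondsuit$ is used to build a graded tree around a Suslin tree, sealing antichains while keeping the maps between all the levels continuous. We know of no other proof in the literature.

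Our space is the support of a probability measure on $2^{\omega_1}$, so it has ccc automatically. No trees, representation theorem or guessing of antichains are needed. The continuum hypothesis (CH), which follows from $\diamondsuit$, is used once, to list the countable subsets of $\omega_1$.

The argument combines two existing ideas. Doubling, at each of $\omega_1$ steps, a closed set of positive measure that avoids countably many null sets is the method of Haydon \cite{Haydon} and Kunen \cite{Kunen}; see also Kunen and van Mill \cite{KvM}. Allowing one exceptional point at each step, with every point taking this role uncountably often, is how $G_\delta$ points are destroyed in \cite[Section~4]{CTtrees}. Our observation is that the doubled set can be made to contain any one prescribed point of the space (Lemma~\ref{thm:onepoint}), and that this is enough.

\smallskip

The Conjecture was motivated by the problem of finding a nontrivial twisted sum of $c_0$ and $C(K)$ for nonmetrizable $K$. Under CH, that problem has since been solved for all compact spaces by Avil\'es, Marciszewski and Plebanek \cite{AMP}. It plays no part in what follows.

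\smallskip

The note is organized as follows. Section~\ref{sec:measures} collects the facts about measures that we need. In Section~\ref{sec:counterexample} we state the theorem, reduce it to three conditions on a family of subsets of $\omega_1$, and construct the family.

\section{Measures and inverse limits}\label{sec:measures}

We identify the power set $\wp(\omega_1)$ with the compact space $2^{\omega_1}$ through characteristic functions. For $\alpha\le\omega_1$, the subspace $\wp(\alpha)$ is closed, and it is metrizable if $\alpha<\omega_1$. We write $r_\alpha$ for the continuous map $A\mapsto A\cap\alpha$.

By a {\em measure\/} we mean a finite nonnegative Radon measure on a compact Hausdorff space; a measure on a closed subspace is also regarded as a measure on the whole space. The {\em support\/} $\supp\mu$ is the closed set of points all of whose open neighborhoods have positive measure. Its complement is null, by inner regularity. Hence every nonempty relatively open subset of $\supp\mu$ has positive measure, and so {\em $\supp\mu$ has ccc}. Denoting by $f_*\mu$ the image of $\mu$ under a continuous map $f$, we have:
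\begin{equation}\label{eq:supports}
\supp(\mu+\nu)=\supp\mu\cup\supp\nu,\qquad\supp f_*\mu=f[\supp\mu].
\end{equation}
The second equality holds because an open set has positive $f_*\mu$-measure exactly when it meets the compact set $f[\supp\mu]$.

Call a family $(\mu_\beta)_{\omega\le\beta<\alpha}$ {\em coherent\/} if each $\mu_\beta$ is a probability measure on $\wp(\beta)$ and $(r_\gamma)_*\mu_\beta=\mu_\gamma$ whenever $\omega\le\gamma\le\beta<\alpha$. The limit steps of the construction are handled by the usual inverse limit of measures.

\begin{lem}\label{thm:limit}
Let $\alpha$ be a limit ordinal with $\omega<\alpha\le\omega_1$. Every coherent family $(\mu_\beta)_{\omega\le\beta<\alpha}$ extends to a coherent family $(\mu_\beta)_{\omega\le\beta\le\alpha}$, and
\[\supp\mu_\alpha=\big\{A\subset\alpha:\text{$A\cap\beta\in\supp\mu_\beta$ whenever $\omega\le\beta<\alpha$}\big\}.\]
\end{lem}
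\begin{proof}
A clopen subset of $\wp(\alpha)$ depends on finitely many coordinates, so it has the form $\{A\subset\alpha:A\cap\beta\in U\}$, with $\omega\le\beta<\alpha$ and $U$ clopen in $\wp(\beta)$. Assign to it the value $\mu_\beta(U)$. By coherence, this is a well-defined finitely additive probability on the clopen sets, and by the Riesz representation theorem it extends to a measure $\mu_\alpha$. Both assertions follow, since a measure on a zero-dimensional compact space is determined by its values on clopen sets, and a point is in its support exactly when all its clopen neighborhoods have positive measure.
\end{proof}

The successor steps rest on the next lemma.

\begin{lem}\label{thm:onepoint}
Let $\mu$ be a measure on a compact metric space, let $N$ be a Borel set with $\mu(N)=0$ and let $x\in\supp\mu$. There is a measure $\nu\le\frac12\mu$ such that $x\in\supp\nu$ and $N\cap\supp\nu\subset\{x\}$.
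\end{lem}
\begin{proof}
For $n\ge1$, the open ball $V_n$ of center $x$ and radius $1/n$ has positive measure. By inner regularity, there is a compact set $C_n\subset V_n\setminus N$ with $\mu(C_n)>0$. Put $C=\{x\}\cup\bigcup_{n\ge1}C_n$ and $\nu(E)=\frac12\mu(E\cap C)$. Every neighborhood of $x$ contains all but finitely many of the sets $C_n$. Therefore $x\in\supp\nu$ and $C$ is compact. It follows that $N\cap\supp\nu\subset N\cap C\subset\{x\}$.
\end{proof}

\section{The counterexample under CH}\label{sec:counterexample}

Since $\diamondsuit$ implies CH, the following result contains \cite[Theorem~4.1]{CTtrees}.

\begin{teo}\label{thm:main}
Under CH, there is a Valdivia compactum $K$ with the following properties:
\begin{itemize}
\item[(a)] the weight of $K$ is $\omega_1$;
\item[(b)] $K$ is the support of a probability measure, and hence has ccc;
\item[(c)] no point of $K$ is a $G_\delta$ point;
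\item[(d)] if $S$ is any dense $\Sigma$-subset of $K$, then no nontrivial sequence in $K$ converges to a point of $K\setminus S$.
\end{itemize}
\end{teo}

We first isolate conditions that give (a), (c) and (d). In order to treat all dense $\Sigma$-subsets in (d), we use two basic facts (\cite[Lemma~1.6]{Kalenda}): a $\Sigma$-subset $S$ of $K$ is sequentially closed in $K$, and it is Fr\'echet--Urysohn, i.e., a point of $S$ in the closure of a set $D\subset S$ is the limit of a sequence in $D$. The argument for (d) follows \cite[Remark~4.6 and Proposition~4.7]{CTtwisted}.

\begin{lem}\label{thm:family}
Let $K$ be a nonempty closed subset of $\wp(\omega_1)$ such that:
\begin{itemize}
\item[(i)] if $A\in K$ and $\omega\le\alpha<\omega_1$, then $A\cap\alpha\in K$;
\item[(ii)] if $A\in K$ is countable, then $A\cup\{\alpha\}\in K$ for uncountably many $\alpha$;
\item[(iii)] any two distinct members of $K$ have countable intersection.
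\end{itemize}
Then $K$ is a Valdivia compactum satisfying (a), (c) and (d).
\end{lem}
\begin{proof}
The set $S_0$ of countable members of $K$ is a $\Sigma$-subset. It is dense by (i), since a neighborhood of $A\in K$ contains $A\cap\alpha$ for all large $\alpha<\omega_1$. Thus $K$ is Valdivia.

Let $G$ be a $G_\delta$ subset of $K$ and let $A\in G$. Countably many basic neighborhoods of $A$ involve only countably many coordinates, so there is an infinite $\beta<\omega_1$ such that $G$ contains every $B\in K$ with $B\cap\beta=A\cap\beta$. By (i) and (ii), $G$ contains the two distinct points $A\cap\beta$ and $(A\cap\beta)\cup\{\alpha\}$, for some $\alpha\ge\beta$. This proves (c). In particular, $K$ is not second countable, and (a) follows because $K\subset2^{\omega_1}$.

Suppose that a sequence $(B_n)_{n\in\omega}$ in $K\setminus\{B\}$ converges to $B$. Each element of $B$ belongs to some $B_n$, so $B=\bigcup_{n\in\omega}(B\cap B_n)$ is countable, by (iii). This proves (d) for $S_0$. Now let $S$ be any dense $\Sigma$-subset. As $K$ has no isolated points, each $B\in S$ is in the closure of $S\setminus\{B\}$, hence is the limit of a sequence in $S\setminus\{B\}$, hence is countable. So $S$ is a dense subset of $S_0$. Every point of $S_0$ is then the limit of a sequence in $S$ and therefore belongs to $S$. Thus $S=S_0$.
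\end{proof}

\subsection{Construction of the measure}
Assume CH. Then $\omega_1$ has exactly $\omega_1$ countable subsets, and we fix a list $(A_\alpha)_{\omega\le\alpha<\omega_1}$ of them in which each one occurs uncountably many times. We define by recursion a coherent family $(\mu_\alpha)_{\omega\le\alpha\le\omega_1}$, writing $K_\alpha=\supp\mu_\alpha$.

Let $\mu_\omega$ be the fair coin-tossing measure on $\wp(\omega)$. At the later limit ordinals, including $\omega_1$, use Lemma~\ref{thm:limit}. Given $\mu_\alpha$, with $\omega\le\alpha<\omega_1$, consider the $F_\sigma$ set:
\[N_\alpha=\big\{A\subset\alpha:\text{$A\cap\omega=A_\beta$ for some $\beta$ with $\omega\le\beta<\alpha$}\big\}.\]
It is $\mu_\alpha$-null, because $(r_\omega)_*\mu_\alpha=\mu_\omega$ vanishes on countable sets. If $A_\alpha\in K_\alpha$, let $\nu_\alpha\le\frac12\mu_\alpha$ be given by Lemma~\ref{thm:onepoint}, with $N=N_\alpha$ and $x=A_\alpha$. Otherwise, let $\nu_\alpha=0$. In both cases, the set $F_\alpha=\supp\nu_\alpha$ satisfies:
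\begin{equation}\label{eq:F}
F_\alpha\cap N_\alpha\subset\{A_\alpha\}.
\end{equation}
Define $s_\alpha:\wp(\alpha)\to\wp(\alpha+1)$ by $s_\alpha(A)=A\cup\{\alpha\}$ and put:
\[\mu_{\alpha+1}=(\mu_\alpha-\nu_\alpha)+(s_\alpha)_*\nu_\alpha.\]
Both $r_\alpha$ and $r_\alpha\circ s_\alpha$ are the identity on $\wp(\alpha)$, so $(r_\alpha)_*\mu_{\alpha+1}=\mu_\alpha$ and coherence is preserved. This completes the recursion.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=K_{\omega_1}$. This is a nonempty closed subset of $\wp(\omega_1)$ satisfying (b), so it is enough to check conditions (i)--(iii) of Lemma~\ref{thm:family}.

Since $\frac12\mu_\alpha\le\mu_\alpha-\nu_\alpha\le\mu_\alpha$, the support of $\mu_\alpha-\nu_\alpha$ is $K_\alpha$. From \eqref{eq:supports} and coherence we obtain:
\begin{align}
K_{\alpha+1}&=K_\alpha\cup\big\{A\cup\{\alpha\}:A\in F_\alpha\big\},&&\omega\le\alpha<\omega_1,\label{eq:step}\\
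r_\beta[K_\alpha]&=K_\beta,&&\omega\le\beta\le\alpha\le\omega_1.\label{eq:projection}
\end{align}
It follows by induction on $\alpha$ that $K_\beta\subset K_\alpha$ for $\omega\le\beta\le\alpha\le\omega_1$. Indeed, the successor case is given by \eqref{eq:step}. If $\alpha$ is a limit ordinal, $\beta<\alpha$ and $A\in K_\beta$, then $A\cap\gamma\in K_\gamma$ holds for $\omega\le\gamma\le\beta$ by \eqref{eq:projection} and for $\beta<\gamma<\alpha$ by the induction hypothesis; hence $A\in K_\alpha$, by Lemma~\ref{thm:limit}.

\smallskip

(i) If $A\in K$ and $\omega\le\alpha<\omega_1$, then $A\cap\alpha\in K_\alpha\subset K$, by \eqref{eq:projection}.

\smallskip

(ii) Let $A\in K$ be countable. There are uncountably many $\alpha$ with $A\subset\alpha$ and $A_\alpha=A$. For each of them, $A_\alpha=A\cap\alpha\in K_\alpha$, so $A\in F_\alpha$ by the choice of $\nu_\alpha$. By \eqref{eq:step}, we have $A\cup\{\alpha\}\in K_{\alpha+1}\subset K$.

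\smallskip

(iii) Let $A\in K$ and choose $\beta$ with $A_\beta=A\cap\omega$. Take $\alpha\in A$ with $\alpha>\beta$. The set $A\cap(\alpha+1)$ belongs to $K_{\alpha+1}$ and has $\alpha$ as an element, so $A\cap\alpha\in F_\alpha$, by \eqref{eq:step}. Also $A\cap\alpha\in N_\alpha$, by the choice of $\beta$. Hence \eqref{eq:F} gives:
\[A\cap\alpha=A_\alpha,\quad\text{for all but countably many $\alpha\in A$}.\]
Consequently, if $A,B\in K$ have uncountable intersection, then $A\cap\alpha=A_\alpha=B\cap\alpha$ for uncountably many $\alpha$, and so $A=B$.
\end{proof}

\end{document}
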